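\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Free-energy landscapes from the exclusive work alone}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

If only one of the two definitions of microscopic work gave access to
free energies, the debate between them would have a simple
operational verdict. We show that the work defined as force times
displacement also yields the free-energy landscape, exactly and in
finite time, when the system is held in a trap. It does not do so in
general under a uniform force. For linear couplings we find the
necessary and sufficient condition that separates the two cases.

Take a system with hamiltonian $H(x,\lambda)=H_0(x)-Q(q(x),\lambda)$,
where $x$ is the microscopic state, $q$ a collective coordinate and
$\lambda$ the control parameter. The coupling $Q$ is known, whereas
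$H_0$ and the dynamics are not. We normalize
$\int dx\,e^{-\beta H_0}=1$ and denote by $p(dq)$ the unperturbed
equilibrium distribution of $q$. To know $p$ is to know the
landscape, which is $-\beta^{-1}$ times the logarithm of its density,
and also the free energy $G_\lambda$, since
\begin{equation}\label{Z:eq}
 e^{-\beta G_\lambda}=Z_\lambda=\int p(dq)\,e^{\beta Q(q,\lambda)}.
\end{equation}
The inclusive work $W=-\int dt\,\dot\lambda\,\partial_\lambda Q$ obeys
the Jarzynski equality (JE),
$\av{e^{-\beta W}}=e^{-\beta\Delta G}$~\cite{J1}. The exclusive work
$W_0=\int dt\,\dot q\,\partial_qQ=W+\Delta Q$, favored by Vilar and
Rubi~\cite{VR}, obeys $\av{e^{-\beta W_0}}=1$ if the system is
initially unperturbed~\cite{BK}. In his Comment on Ref.~\cite{VR},
Peliti~\cite{P} concluded that $W$ is the more useful quantity for
reconstructing landscapes, no suitable identity being known for $W_0$.
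Jarzynski had also doubted that a distribution of $W_0$ could fix
$\Delta G$~\cite[Sec.~VI]{J2}. The detailed fluctuation relation for
$W_0$ contains no free energy (\cite[(23)]{HJ},\cite[(18)]{BK2}; see
also~\cite{CHT}), and using $W_0$ in place of $W$ in the analysis of
pulling experiments gives systematic errors~\cite{Mossa}. One can
recover $p$ by weighting the recorded \emph{positions} with
$e^{-\beta W_0}$ (\cite{HS1},\cite[(57a)]{J2}), or by driving the
system infinitely slowly. Our data will instead be the values of $W_0$
alone, in processes that may be much shorter than the relaxation time.

We make two assumptions on the dynamics. The evolution under a given
protocol depends on the preparation only through $x(0)$, and a
constant $\lambda$ preserves the corresponding canonical distribution.
This covers hamiltonian dynamics, with the bath included in $x$, as
well as Langevin and jump processes. In a \emph{step} $a\to b$ the
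system is equilibrated at $\lambda=a$, after which $\lambda$ is
switched to $b$ and held there for a time $\tau>0$. The switch itself
does no exclusive work, so that $W_0=Q(q_\tau,b)-Q(q_0,b)$. Averages
over this process will be written $\av{\cdots}_{ab}$. By the first
assumption, any function $f$ of the trajectory satisfies
\begin{equation}\label{rew:eq}
 Z_a\av{f}_{ab}=Z_b\av{f\,e^{\beta[Q(q_0,a)-Q(q_0,b)]}}_{bb}.
\end{equation}
By the second, $q_0$ and $q_\tau$ have the same distribution when
$a=b$. Equating the first two moments of $Q(q_0,b)$ and
$Q(q_0,b)+W_0$, when they exist, gives
\begin{equation}\label{stat:eq}
 \av{W_0}_{bb}=0,\quad \av{W_0^2}_{bb}=-2\av{Q(q_0,b)W_0}_{bb}.
\end{equation}
We call $b$ \emph{active} if $W_0$ is not almost surely zero; by
(\ref{rew:eq}) this does not depend on $a$. Some such condition is
indispensable, because a frozen system gives $W_0=0$ in any landscape.
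Data are said to \emph{determine} $p$ if every system with the same
coupling and the same data has the same $p$, whatever its dynamics.

We begin with the harmonic trap of fixed stiffness,
$Q=-k(q-\lambda)^2/2$. Let $m_1(b)$ and $m_2(b)$ be the first and
second derivatives of $\av{W_0}_{ab}$ with respect to $a$, taken at
$a=b$.

(A) \emph{For every $b$, every $\tau$ and every $0<s\le1$,}
\begin{multline}\label{int:eq}
 \int da\,\exp\Big[-\beta G_a-\frac{\beta k(1-s)}{2s}(a-b)^2\Big]\\
 \times\big[\av{e^{-s\beta W_0}}_{ab}-1\big]=0.
\end{multline}
\emph{Moreover, wherever $m_1(b)\neq0$,}
\begin{equation}\label{main:eq}
 \frac{dG_b}{db}=\frac{m_2(b)-\beta^2k\,\av{W_0^2}_{bb}}{2\beta\,m_1(b)}.
\end{equation}

To see this, set $y=q-b$, $V=ky^2/2$ and $\delta=a-b$. Then
$W_0=V_0-V_\tau$, and (\ref{rew:eq}) reads
\begin{equation}\label{rewh:eq}
 Z_a\av{f}_{ab}=Z_b\av{f\,e^{\beta k\delta y_0-\beta k\delta^2/2}}_{bb}.
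\end{equation}
For $f\ge0$, multiply by $e^{-\beta k(1-s)\delta^2/2s}$ and integrate
over $\delta$. The right-hand side becomes
$(2\pi s/\beta k)^{1/2}Z_b\av{f\,e^{s\beta V_0}}_{bb}$. This last
average is $\av{e^{s\beta V_0}}_{bb}$ for $f=1$ and
$\av{e^{s\beta V_\tau}}_{bb}$ for $f=e^{-s\beta W_0}$. The two are
equal by stationarity, and finite because
$\av{e^{\beta V_0}}_{bb}=1/Z_b$. This proves (\ref{int:eq}). The same
bound shows that $y_0$ and $y_\tau$ have at most Gaussian tails, so
that (\ref{rewh:eq}) with $f=W_0$ is analytic in $a$ and may be
differentiated under the average. Since $\av{W_0}_{bb}=0$, the first
two derivatives at $a=b$ give
\begin{align}
 m_1&=\beta k\av{y_0W_0}_{bb},\label{m1:eq}\\
 m_2-2\beta m_1\frac{dG_b}{db}&=\beta^2k^2\av{y_0^2W_0}_{bb}.\label{m2:eq}
\end{align}
By (\ref{stat:eq}), $k\av{y_0^2W_0}_{bb}=\av{W_0^2}_{bb}$. The position
thus drops out of (\ref{m2:eq}), and (\ref{main:eq}) follows.

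The three work statistics in (\ref{main:eq}) depend on $\tau$ and on
the dynamics, but their combination does not. As a check, take an
overdamped particle bound by a spring $k_0$, with relaxation time
$\tau_r$ in the trap. Put $\gamma=k/(k+k_0)$, $\rho=e^{-\tau/\tau_r}$
and $\bar y=-(1-\gamma)b$. Gaussian averaging gives
$m_1=k\gamma\bar y(1-\rho)$, $m_2=k\gamma^2(1-\rho^2)$ and
$\beta^2k\av{W_0^2}_{bb}=m_2+2\beta k\bar ym_1$. Hence
(\ref{main:eq}) returns the correct value $kk_0b/(k+k_0)$ for every
$\tau$. In general we must show that the denominator does not vanish.

(B) \emph{The first two moments of $W_0$, in steps of a single duration
$\tau$, determine $p$ in each of the following cases. (i) The extension
has an upper bound, $q\le\ell$, and some interval of values $b\ge\ell$
is active; here $\tau$ and the dynamics are arbitrary. (ii) The
coordinate $q$ is not constant, the dynamics at each fixed $\lambda$ is
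an ergodic Markov process with self-adjoint generator (detailed
balance), and $\tau$ lies outside a countable set; here the landscape
is arbitrary.}

Indeed, $Z_b$ is a Gaussian convolution of $p$ (cf.~\cite{HS2}). Thus
$G_b$ is real analytic, and
\begin{equation}\label{dec:eq}
 \int p(dq)\,e^{i\xi q}=e^{\xi^2/2\beta k}\,
 \frac{\int db\,e^{i\xi b-\beta G_b}}{\int db\,e^{-\beta G_b}}.
\end{equation}
It therefore suffices that $m_1(b)\ne0$ on a set with a finite
accumulation point, a condition which can be read off the data.
Subtracting a multiple of $\av{y_0^3-y_\tau^3}_{bb}=0$ from
(\ref{m1:eq}), we find
\begin{equation}
 m_1=\frac{\beta k^2}{6}\av{(y_0-y_\tau)^2(y_0+2y_\tau)}_{bb}.
\end{equation}
For $b\ge\ell$ both $y_0$ and $y_\tau$ are nonpositive, so that
$m_1<0$ unless $y_0=y_\tau$ almost surely. This settles case (i),
which is that of a tethered molecule of finite contour length.

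In case (ii) the spectral theorem expresses $\av{y_0V_\tau}_{bb}$ as
the Laplace transform of a finite signed measure on $[0,\infty)$. It is
therefore analytic for $\tau>0$, and by ergodicity it tends to
$\av{y}\av{V}$, with equilibrium averages at $b$. Let $\sigma_b^2$ and
$c_3$ be the second and third cumulants of $q$ in that equilibrium.
From $d\sigma_b^2/db=\beta kc_3$ and $d\ln Z_b/db=\beta k\av{y}$ we
obtain
\begin{align}
 \lim_{\tau\to\infty}m_1
 &=\frac{\beta k^2}{2}\big(c_3+2\av{y}\sigma_b^2\big)\nonumber\\
 &=\frac{k}{2Z_b^2}\,\frac{d}{db}\big(Z_b^2\sigma_b^2\big).\label{lim:eq}
\end{align}
The function $Z_b^2\sigma_b^2$ is positive and analytic. It tends to
zero as $b\to\infty$, because $Z_b\to0$ while
$Z_b\sigma_b^2\le\int p(dq)\,y^2e^{-\beta V}$ stays bounded. It is
thus not constant, and the zeros of (\ref{lim:eq}) are isolated. Choose
a countable dense set of values of $b$ that avoids them. For each of
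these, $m_1$ is a nonzero analytic function of $\tau$ and vanishes for
at most countably many $\tau$. Discarding all such $\tau$ proves (ii).

Note that (\ref{main:eq}) involves no exponential average. One may
estimate $m_1$ and $m_2$ by central differences on $2j+1$ preparations
of spacing $\delta$, with $N$ independent runs each. For a given system
the bias is $O(\delta^{2j})$ and the statistical error is
$O(\delta^{-2}N^{-1/2})$. Where $m_1\ne0$, the choice
$\delta\propto N^{-1/(4j+4)}$ then gives $dG_b/db$ with an error of
order $N^{-j/(2j+2)}$ in probability.

If the stiffness of the preparing trap can also be varied, the step may
be replaced by any pulling protocol, however violent. Equilibrate the
system with center $a$ and stiffness $k$, then switch to a protocol
that does not depend on $(a,k)$. Suppose that $m(a,k)=\av{W_0}$ exists
on an open set of preparations. The operator
$\partial_a^2+2\beta k^2\partial_k$ annihilates
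$\sqrt k\,e^{-\beta k(q-a)^2/2}$ for every $q$. It therefore annihilates
both $\sqrt k\,Z$ and $\sqrt k\,Zm$, which are superpositions of these
functions. The product rule gives, as in Doob's transform of the heat
equation,
\begin{equation}\label{heat:eq}
 2\beta\,\partial_am\;\partial_aG=\partial_a^2m+2\beta k^2\,\partial_km.
\end{equation}
Here the mean work alone appears. To find which couplings allow a
reconstruction from the mean, we turn to the general linear form
$Q=\lambda\cdot q$ of Refs.~\cite{BK,J2}, with $q$ ranging in a known
Borel set $K\subset\mathbb R^d$. A \emph{parallelogram} is a set of
points $q_*$, $q_*+u$, $q_*+v$, $q_*+u+v$ with $u,v\neq0$, where $u$ and
$v$ may be parallel or equal. The set $K$ contains no parallelogram
exactly when the sum of two of its points determines the unordered
pair, i.e., when it is a Sidon set.

(C) \emph{Suppose that $K$ contains no parallelogram, that $b$ is active
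and that $Z_\lambda$ is finite near $b$. Then, for any $\tau$, the mean
work $\av{W_0}_{ab}$ for $a$ in any neighborhood of this single $b$
determines $p$. Conversely, if $K$ contains a parallelogram, there are
systems with different $p$ and different free-energy differences, active
for almost every $b$, which have the same distribution of $W_0$ for all
equilibrium preparations and all protocols.}

Thus a uniform force on a continuous coordinate fails, since an
interval contains parallelograms. The same force supplemented by any
strictly convex potential of adjustable strength succeeds, since the
graph of a strictly convex function contains none.

The first part of the proof holds for any $Q$. It uses the cross
multiplication familiar from blind channel identification~\cite{Xu}.
Let two systems, the second marked by a tilde, have the same
$\av{f(W_0)}_{ab}$ for a set of preparations $a$. Let $w(q)$ be the
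mean of $f(W_0)$ conditioned on $q_0=q$. By (\ref{rew:eq}) it does not
depend on $a$, and
$Z_a\av{f(W_0)}_{ab}=\int p(dq)\,w(q)e^{\beta Q(q,a)}$. Multiplying the
equality of the averages by $Z_a\tilde Z_a$ gives
\begin{equation}\label{pair:eq}
 \iint\nu(dq,dq')\,e^{\beta[Q(q,a)+Q(q',a)]}=0,
\end{equation}
where $\nu$ is the part of
$[w(q)-\tilde w(q')]\,p(dq)\,\tilde p(dq')$ that is symmetric under
$q\leftrightarrow q'$. We claim that
\begin{equation}\label{alt:eq}
 \nu=0\quad\Longrightarrow\quad p=\tilde p\ \text{ or }\ w\text{ is constant}.
\end{equation}
Write $p[h]=\int h\,dp$, for bounded $h$ of compact support.
Integrating $h(q)h(q')$ against $\nu=0$ gives
$p[wh]\,\tilde p[h]=p[h]\,\tilde p[\tilde wh]$. Distinct probability
measures are linearly independent, so if $p\ne\tilde p$ there is an
$h_1$ with $p[h_1]=0$ and $\tilde p[h_1]=1$. For any $h$ with $p[h]=0$,
the test function $h+th_1$ yields
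$(p[wh]+t\,p[wh_1])(\tilde p[h]+t)=0$ for all real $t$, whence
$p[wh]=0$. Thus $wp$ is a multiple of $p$, which proves
(\ref{alt:eq}).

Now take $Q=\lambda\cdot q$ and $f(W_0)=W_0$. As $Z_\lambda$ is finite
near $b$, the Schwarz inequality gives
$\av{|W_0|e^{\epsilon|q_0|}}_{bb}<\infty$ for small $\epsilon$, and
likewise for the second system. Hence
$\nu_b=e^{\beta b\cdot(q+q')}\nu$ is a finite signed measure with an
exponential moment. By (\ref{pair:eq}), its image under
$(q,q')\mapsto q+q'$ has a Laplace transform that vanishes near the
origin, so this image is zero. If $K$ is a Sidon set, each compact
symmetric subset of $K\times K$ is the full preimage in $K\times K$ of
its compact set of sums, and so has zero measure under $\nu_b$. By
regularity and symmetry, $\nu=0$. If $w$ were constant, the first of
Eqs.~(\ref{stat:eq}) would give $w=0$ and the second
$\av{W_0^2}_{bb}=0$, contrary to activity. Therefore $p=\tilde p$.

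For the converse, let $x=(n_1,n_2)\in\{0,1\}^2$ and
$q=q_*+n_1u+n_2v$. In the unperturbed equilibrium let $n_1$ and $n_2$ be
independent, with means $1/2$ and $\alpha\in(0,1)$. Then
\begin{equation}
 Z_\lambda=\tfrac12e^{\beta\lambda\cdot q_*}
 (1+e^{\beta\lambda\cdot u})(1-\alpha+\alpha e^{\beta\lambda\cdot v}),
\end{equation}
and the two variables are independent in every equilibrium state. Let
$n_1$ be resampled at unit rate from its equilibrium distribution at
the current $\lambda$, and let $n_2$ be frozen. The law of
$W_0=\int\lambda(t)\cdot u\,dn_1$ does not depend on $\alpha$, although
$p$ and $G_\lambda-G_0$ do, and every $b$ with $b\cdot u\ne0$ is active.
This proves (C). If $n_2$ is resampled at a rate $\epsilon$, these
systems become ergodic and obey detailed balance, while their work
distributions differ by at most $\epsilon\tau$ in total variation.

For a uniform force the failure can be exact even in systems that
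relax completely in finite time. Let the unperturbed state $x$ be a
standard Brownian path on $[0,T]$, and let $q$ be its total increment.
Under a force $a$ the equilibrium state is a Brownian path with drift
$\beta a$. Let the system evolve like a delay line: increments are
removed at unit speed from one end, and fresh Brownian increments with
drift $\beta\lambda(t)$ are appended at the other. A constant force
preserves its equilibrium, which is reached from any state in a time
$T$. For $t\le T$ one has
$dq=\beta[\lambda(t)-a]\,dt+\sqrt2\,dB_t$, with $B_t$ a standard
Brownian motion. All systems with $T\ge\tau$ therefore have the same
statistics of $W_0=\int\lambda\,dq$, for every $a$ and every protocol of
duration $\tau$. Their free energies, $G_\lambda=-\beta T\lambda^2/2$,
differ by arbitrarily large amounts.

The success of the trap, on the other hand, does not depend on its
being harmonic. Let $Q=-\lambda_2U(q-\lambda_1)$, where $U$ is any
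smooth function on the line with $U''>0$ and $U(\pm\infty)=\infty$.

(D) \emph{Fix $\tau$ and one active trap setting $b$. The distributions
of $W_0$ in the steps $a\to b$, for all centers $a_1$ and all strengths
$a_2$ in an open interval of positive values, determine $p$.}

We apply (\ref{pair:eq}) with $f$ bounded, so that $\nu$ is finite, and
show that $\nu=0$. The argument is a reduction to a Volterra equation,
of the kind used in integral geometry~\cite{Romanov}. Put
$c=(q+q')/2$, $r=|q-q'|/2$ and $S(y,r)=U(y+r)+U(y-r)$. By uniqueness of
the Laplace transform in $a_2$,
\begin{equation}\label{level:eq}
 \iint\nu(dq,dq')\,h\big(S(c-a_1,r)\big)=0
\end{equation}
for every $a_1$ and every $h$ for which the integral converges
absolutely. The Hessian of $S$ is positive definite. Hence
$E(r)=\min_yS(y,r)$ is smooth, even and strictly convex, and so strictly
increasing for $r\ge0$. Since the minimum in $y$ is nondegenerate, the
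equation $S=E(r)+z^2$ defines a smooth change of variable $y=Y(z,r)$
with $\partial_zY>0$. Given $R>0$, choose $h(S)=[E(R)-S]^{-1/2}$ for
$S<E(R)$, and $h=0$ otherwise. For real $\xi$ the integral
$\int dy\,e^{-i\xi y}h(S(y,r))$ vanishes if $r\ge R$, and for $r<R$ it
equals
\begin{equation}
 L(R,r)=\int_{-\pi/2}^{\pi/2}\!d\theta\,
 \Psi\big(\sqrt{E(R)-E(r)}\sin\theta,\,r\big),
\end{equation}
where $\Psi(z,r)=e^{-i\xi Y}\partial_zY$. Only the part of $\Psi$ even in
$z$ contributes, and this part is continuously differentiable in
$(z^2,r)$. Thus $L$ and $\partial_rL$ are continuous on $0\le r\le R$,
and $|L(R,R)|=\pi\,\partial_zY(0,R)>0$.

Multiply (\ref{level:eq}) by $e^{i\xi a_1}$ and integrate over $a_1$.
The boundedness of $L(R,\cdot)$ at $\xi=0$ justifies the exchange of
integrals, and we get $\iint_{r<R}\nu\,e^{i\xi c}L(R,r)=0$. In terms of
$M(R)=\iint_{r<R}\nu\,e^{i\xi c}$, an integration by parts turns this
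into
\begin{equation}
 L(R,R)\,M(R)=\int_0^Rdr\,\partial_rL(R,r)\,M(r).
\end{equation}
Gronwall's inequality gives $M(R)=0$ for all $R$ and $\xi$, and hence
the symmetric measure $\nu$ vanishes. If $p\ne\tilde p$, then by
(\ref{alt:eq}) $w$ is constant for every bounded $f$, so that $W_0$ is
independent of $q_0$. But for $a=b$ the variables $Q(q_0,b)+W_0$ and
$Q(q_0,b)$ have the same distribution. The characteristic function of
$W_0$ then equals one near the origin, so $W_0=0$ almost surely,
contrary to activity. This proves (D).

All these reconstructions vary the initial equilibrium state, whereas
the JE needs only one. This cost cannot be avoided.

(E) \emph{For any coupling, if $q$ can take infinitely many values, no
finite set of equilibrium preparations allows the distributions of $W_0$
to determine $p$ for all active systems, even if all protocols are
used.}

Given the preparations $a^{(1)},\dots,a^{(n)}$, choose $n+2$ distinct
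values $q_j$. There is a nonzero vector $(\eta_j)$ with
$\sum_j\eta_j=0$ and $\sum_j\eta_je^{\beta Q(q_j,a^{(i)})}=0$ for each
$i$. Adjoin to any active system $n+2$ frozen states at the points
$q_j$, with positive unperturbed weights, and shift these weights by a
small multiple of $\eta_j$. This changes $p$. It changes neither
$Z_{a^{(i)}}$ nor the total probability of starting in a frozen state,
where $W_0=0$. All the work distributions are therefore unchanged.

Jarzynski's doubt is thus justified for landscapes as long as the
preparation is held fixed, and $W$ keeps the advantage of working from
one preparation and with any coupling. We make no claim that $W_0$ gives
the more efficient estimator: (C) and (D) are uniqueness statements, and
(\ref{dec:eq}) is as ill conditioned as any Gaussian deconvolution.
However, the identities for $W_0$ whose absence was noted in
Ref.~\cite{P} do exist, and the free energy that appears in them is the
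one defined by the partition function. Adding a function of $\lambda$
to the hamiltonian shifts $G_\lambda$ by that function, and leaves $W_0$
and $p$ untouched. An observer who holds a system in a trap and accepts
only force times displacement as work is therefore led to the same
landscape, and to the same Eq.~(\ref{Z:eq}), as one who uses the JE.

\end{document}
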